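\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1:}\par\nopagebreak}{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\bB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\dist}{\operatorname{dist}}
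\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\LARGE\bf Isotopies of symplectic packings\\[2mm] in finite covers and at small scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a closed symplectic manifold whose symplectic class is a sum of products of classes of degree one. Examples are tori and products of surfaces of positive genus, with arbitrary symplectic forms, and smooth subvarieties of abelian varieties. We prove that any two symplectic embeddings of a disjoint union of balls, or of any starshaped domains, into $M$ become Hamiltonian isotopic in a finite cover of $M$. There is no restriction on the dimension or on the portion of the volume that is filled. The result extends to families of embeddings and to many non-positively curved manifolds. For an arbitrary closed symplectic manifold we prove an isotopy counterpart of packing stability: once a Lipschitz bound and a relative gap between the balls are fixed, all embeddings of a given collection of sufficiently small balls are Hamiltonian isotopic. If the manifold is K\"ahler, these embeddings are all of K\"ahler type in the sense of Entov and Verbitsky. In particular, every symplectic ball packing of a K\"ahler torus lifts to a K\"ahler-type packing of a finite cover.
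\end{abstract}

{\small\tableofcontents}

\section{Introduction}

There are two basic questions about symplectic embeddings of a disjoint union of balls into a closed symplectic manifold $(M^{2n},\omega)$: do they exist, and are any two of them isotopic?

Much is now known about existence. Biran \cite{Bir} discovered packing stability: for sufficiently many equal balls the volume is the only obstruction. His theorem for rational symplectic classes in dimension four was extended in \cite{BH}, \cite{Ed}. Recent preprints solve the ball packing problem for a ball of dimension at least six \cite{OA1} and prove packing stability for Seshadri constants \cite{OA2} (see also \cite{It}).

On the isotopy question, the main positive result is still McDuff's theorem \cite{McD}. It gives connectedness for a class of four-manifolds with $b^+=1$ that includes the rational and ruled ones; see \cite{BLW}, \cite{Cr} for extensions. Its proof needs a large supply of pseudoholomorphic curves. We know of no analogous theorem for a closed manifold of higher dimension, or with $b^+>1$, even for $\T^4$.

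Entov and Verbitsky \cite{EV} obtained results in all dimensions by narrowing the class of embeddings. They call an embedding {\bf K\"ahler-type} if it is holomorphic for some complex structure compatible with $\omega$. For $\C P^n$, and for tori and K3 surfaces with irrational K\"ahler forms, they showed that any two K\"ahler-type embeddings of a union of balls differ by a symplectomorphism acting trivially on homology. This leaves open what happens to the other symplectic embeddings.

In this paper we prove two isotopy theorems that make no holomorphicity assumption. Both hold in every dimension and for packings of any density less than one.

The first concerns finite covers. Suppose that $[\omega]$ is a sum of products of classes in $H^1(M;\R)$. We show that {\it any two symplectic embeddings of a disjoint union of starshaped domains into $M$ have Hamiltonian isotopic lifts to some finite cover of $M$}. The lift of an embedding consists of all the lifts of all the domains, so it fills the same portion of the volume as the original. Passing to a cover therefore does not make the packing any less dense. We also show that a sphere of embeddings becomes contractible in a finite cover whenever the corresponding sphere of $1$-jets at the centers is contractible. The cohomological assumption can be replaced by a more general condition, which also holds for many non-positively curved manifolds.

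The second concerns small balls in an arbitrary closed symplectic manifold. Fix $K$ and $\delta>0$, and consider embeddings that extend, with derivative bounded by $K$, to concentric balls that are $1+\delta$ times larger. We show that {\it if all the radii are smaller than some $\varepsilon(M,K,\delta)$, then any two such embeddings are Hamiltonian isotopic}. The number of balls and the ratios of their radii are arbitrary. If $M$ is K\"ahler, all these embeddings are of K\"ahler type. For tori it follows that the difference between symplectic and K\"ahler-type embeddings of balls, which was exhibited in \cite{EV}, always disappears in a finite cover.

We do not prove that the space of all embeddings into $M$ itself is connected. In the first theorem the cover depends on the two embeddings, and in the second $\varepsilon$ depends on $K$ and $\delta$.

Both theorems come from one elementary construction. It is classical that in a Liouville manifold one can make an embedding as sparse as one likes by conjugating it with the Liouville flow. We apply the flow for a {\it different time to each domain}. If the time decreases slowly enough with the logarithm of the distance from a point, the domains stay disjoint. This creates an arbitrary amount of room near the point and moves nothing far from it, so it can be done in a closed manifold.

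\section{Preliminaries}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$. We fix a Riemannian metric on $M$ and lift it, together with $\omega$, to all covers of $M$. Covers are connected. Volumes are computed with $\omega^n/n!$. We write $\omega_0$, $J_0$ for the standard structures on $\R^{2n}=\C^n$ and $B(r)$ for the closed ball of radius $r$ centered at the origin.

\subsection{Embeddings, isotopies and lifts}

A {\bf starshaped domain} is a compact domain $W\subset\R^{2n}$ with piecewise-smooth boundary, containing $0$ in its interior, such that $tW\subset W$ for $0\leq t\leq1$. Let $\bW=\bigsqcup_{i=1}^kW_i$ be a disjoint union of such domains, and put $t\bW=\bigsqcup tW_i$. As usual, a symplectic embedding $f:\bW\to M$ is required to extend to a neighborhood of $\bW$. Its restrictions $f_i:W_i\to M$ are its {\bf pieces}, and the points $f_i(0)$ are their {\bf centers}. The space of symplectic embeddings, with the $C^\infty$-topology, is denoted by $\Emb(\bW,M)$.

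Two embeddings are {\bf isotopic} if they are joined by a smooth path in $\Emb(\bW,M)$. Since the $W_i$ are contractible, this holds exactly when they differ by a Hamiltonian diffeomorphism of $M$ (see \cite[Sec.~3.3]{MS}).

If $M'\to M$ is a cover of degree $\nu$, each piece of $f$ has $\nu$ lifts. After numbering them we get an embedding of $\nu$ copies of $\bW$ into $M'$, called the {\bf lift of $f$}.

\subsection{Framed centers}

The {\bf framed center} of a piece $f_i$ is its $1$-jet at $0$, that is, a point together with a symplectic frame. The framed centers of $f$ form a {\bf framed configuration}: $k$ distinct points with symplectic frames. The space of framed configurations in a connected manifold is connected. The following form of Alexander's trick is standard.

\begin{lemma}\label{alex}
Let $f_p,f'_p$ be smooth families of symplectic embeddings of a starshaped domain $W$ into a symplectic manifold, with $p$ in a compact manifold. Suppose we are given a smooth homotopy between the two families of framed centers.

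Then for all large $T$ the restrictions of $f_p,f'_p$ to $e^{-T}W$ are joined by a smooth homotopy of symplectic embeddings. Their centers follow the given homotopy, and their images have diameter $O(e^{-T})$.
\end{lemma}

\begin{pf}{Lemma \ref{alex}}
By the Darboux theorem with parameters, each frame in the homotopy is the $1$-jet of a Darboux chart, defined on a fixed small ball and depending smoothly on the parameters. In the chart at its own framed center, $f_p$ is a map $h$ with $h(0)=0$ and $dh(0)=\mathrm{Id}$. The maps $h(sx)/s$, $s\in[0,1]$, join it to the identity on a smaller fixed ball. Do the same for $f'_p$, and use the family of charts in between. Now restrict this fixed homotopy to $e^{-T}W$.
\end{pf}

\subsection{K\"ahler-type embeddings}

Let $I$ be a complex structure on $M$ compatible with $\omega$. Following \cite{EV}, a symplectic embedding into $(M,\omega)$ is of {\bf $[I]$-K\"ahler type} if it is holomorphic for a complex structure that is compatible with $\omega$ and isotopic to $I$. Hamiltonian diffeomorphisms preserve this property.

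We will use the following result. Its hypothesis holds for a very general lattice.

\begin{theorem}[{\cite[Cor.~3.24]{EV}; see also \cite{LW}}]\label{evthm}
Let $\Lambda\subset\C^n$ be a lattice such that $\C^n/\Lambda$ has no proper complex subvarieties of positive dimension, and let $\Vol B(r)<\Vol(\C^n/\Lambda)$. Then there are a K\"ahler form $\omega'$ on $\C^n/\Lambda$, cohomologous to $\omega_0$, and a holomorphic embedding $h:B(r)\to\C^n/\Lambda$ with $h^*\omega'=\omega_0$.
\end{theorem}

\section{Main results}

\subsection{Isotopies in finite covers}

\begin{definition}
We say that $(M,\omega)$ has {\bf property (L)} if there is a Galois cover $X\to M$, with deck group $\Gamma$, such that:
\begin{itemize}
\item on $X$ one has $\omega=d\lambda$, where $|\lambda(x)|\leq \mathrm{const}\cdot(1+\dist(o,x))$ for some $o\in X$;
\item $\Gamma$ is residually finite, and some subgroup of finite index in $\Gamma$ maps onto $\Z$.
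\end{itemize}
\end{definition}

\begin{example}\label{examples}
1. Suppose that $[\omega]$ is a sum of products of classes in $H^1(M;\R)$, so that $\omega=\sum\alpha_j\wedge\beta_j+d\mu$ with closed $1$-forms $\alpha_j,\beta_j$. Let $X$ be the cover with $\Gamma=H_1(M;\Z)/\mathrm{torsion}$. On $X$ we have $\alpha_j=dx_j$ with Lipschitz functions $x_j$. The form $\lambda=\sum x_j\beta_j+\mu$ shows that (L) holds.

This applies to {\it every} symplectic form on $\T^{2n}$ and on a product of closed surfaces of positive genus. It also applies to the closed symplectic submanifolds of these manifolds, in particular to smooth subvarieties of abelian varieties with the induced K\"ahler forms.

\smallskip\noindent
2. If $M$ has a metric of non-positive sectional curvature, then $\omega$ has a primitive of linear growth on the universal cover \cite{CX}. For the K\"ahler hyperbolic manifolds of \cite{Gr} there is even a bounded primitive. In both cases (L) holds provided that $\pi_1(M)$ is residually finite and some finite cover of $M$ has $b_1>0$.
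\end{example}

\begin{theorem}\label{virtual}
Assume that $(M,\omega)$ has property (L). Let $\bW$ be a finite disjoint union of starshaped domains.

\smallskip\noindent
(I) For any two symplectic embeddings $f,g:\bW\to M$ there is a finite cover $M'\to M$ such that the lifts of $f$ and $g$, numbered in any way, differ by a Hamiltonian diffeomorphism of $M'$.

\smallskip\noindent
(II) Let $f_p$, $p\in S^d$, be a smooth family of symplectic embeddings $\bW\to M$ whose framed centers form a null-homotopic family of framed configurations. Then the lift of the family to some finite cover $M'\to M$ is null-homotopic in the space of symplectic embeddings.

\smallskip
In both cases $M'$ can be taken to be a quotient of $X$. In particular, in part 1 of Example \ref{examples} it is an abelian cover.
\end{theorem}

For the proof see Section \ref{sec-covers}. Blowing up along the lift of $f$ gives a finite cover of the blow-up along $f$, so we obtain the following.

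\begin{corollary}
If $(M,\omega)$ has property (L), then any two symplectic blow-ups of $M$ with the same sizes have symplectomorphic finite covers. \hfill$\blacksquare$
\end{corollary}

\begin{remark}
1. In general the space of embeddings of a ball does not have the homotopy type of the space of framed points; this fails already for $S^2\times S^2$ \cite{LP}. For related phenomena on $\T^4$ see \cite{Sm}.

\smallskip\noindent
2. It is known that Seshadri constants at one point become large in suitable covers of a variety with large algebraic fundamental group \cite{DD}. That gives room for one ball. In Theorem \ref{virtual} the number of domains grows in proportion to the volume of the cover.
\end{remark}

\subsection{Small balls in general symplectic manifolds}

Here $(M,\omega)$ is arbitrary. Let $\bB=\bigsqcup_{i=1}^kB(r_i)$.

\begin{definition}
A symplectic embedding $f:\bB\to M$ is {\bf $(K,\delta)$-regular} if it extends to a symplectic embedding of $(1+\delta)\bB$ with $\|df\|\leq K$.
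\end{definition}

Every embedding is $(K,\delta)$-regular for some $K\geq1$ and $\delta>0$.

\begin{theorem}\label{stability}
\

\noindent
A. For all $K\geq1$ and $\delta>0$ there is $\varepsilon>0$ with the following property. For any $k$ and any $r_1,\ldots,r_k\leq\varepsilon$, any two $(K,\delta)$-regular embeddings $\bB\to M$ differ by a Hamiltonian diffeomorphism of $M$.

\smallskip\noindent
B. For every $\delta>0$ there are $K$ and $\varepsilon>0$ such that $\bB$ has a $(K,\delta)$-regular embedding into $M$ whenever $r_1,\ldots,r_k\leq\varepsilon$ and $\Vol((1+2\delta)\bB)\leq\Vol M$.
\end{theorem}

For the proof see Section \ref{sec-small}. Part B is included to show that part A applies to packings of every density less than one. Such asymptotic existence statements go back to \cite{MP}.

\subsection{The case of K\"ahler manifolds and tori}

\begin{theorem}\label{kahler}
Let $I$ be a complex structure on $M$ compatible with $\omega$. For all $K\geq1$ and $\delta>0$ there is $\varepsilon>0$ such that every $(K,\delta)$-regular embedding into $M$ of a disjoint union of balls of radii at most $\varepsilon$ is of $[I]$-K\"ahler type.
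\end{theorem}

For the proof see Section \ref{sec-kahler}.

\begin{corollary}\label{tori}
Let $\Lambda\subset\C^n$ be any lattice and $f:\bB\to(\C^n/\Lambda,\omega_0)$ any symplectic embedding. Then for all sufficiently large $N$ the lift of $f$ to $\C^n/N\Lambda$ is of $[J_0]$-K\"ahler type.
\end{corollary}

\begin{pf}{Corollary \ref{tori}}
Choose $K,\delta$ so that $f$ is $(K,\delta)$-regular for the flat metric. Rescale the lift by $1/N$ in both the source and the target. The result is a $(K,\delta)$-regular embedding of balls of radii $r_i/N$ into $\C^n/\Lambda$. Apply Theorem \ref{kahler} and scale back.
\end{pf}

The cover cannot be omitted here. By \cite[Rem.~3.26]{EV}, the standard $\T^4$ contains a symplectic ball that is not of K\"ahler type.

\begin{question}
Can the degree of the cover in Theorem \ref{virtual}(I) be bounded in terms of $M$ and $\bW$ alone? Is the assumption that $\Gamma$ virtually maps onto $\Z$ necessary?
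\end{question}

\section{Plan of the paper and an outline of the proofs}

In Section \ref{sec-flow} we study the non-uniform Liouville flow and deduce a local principle, Proposition \ref{local}. Roughly, it says that two packings which differ only in a bounded region are isotopic, provided a much larger neighborhood of that region carries a Liouville field of linear growth.

Two given packings usually differ everywhere. We must therefore join them by a chain of packings in which consecutive terms differ only locally.

In Section \ref{sec-covers} we do this for Theorem \ref{virtual}. We regard the lifts of the pieces of $f$ and $g$ as sites that a domain may occupy. By the local principle, in a large cover the domains can be permuted freely among any sufficiently dense set of disjoint sites. The flow also creates spare sites. We then pass to a long cyclic cover and sweep a wall through it, using the sites of $g$ behind the wall and the sites of $f$ ahead of it. The number of sites lost near the wall is bounded, while the number of spare sites grows with the degree of the cover.

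In Section \ref{sec-small} we prove Theorems \ref{stability} and \ref{kahler}. Here the local principle is applied in Darboux charts, and it has to be made uniform in the number and the radii of the balls. We use it to repack the balls in a standard way inside the simplices of a fine triangulation, and then to move them from one simplex to another.

\section{The non-uniform Liouville flow}\label{sec-flow}

Let $(X,\omega)$ be a symplectic manifold with a complete Riemannian metric. Fix $o\in X$ and write $D(r)$ for the open metric ball of radius $r$ about $o$. Fix $\rho>0$ and put
\[
R(x):=\max\{\rho,\dist(o,x)\}.
\]
Assume that $Z$ is a vector field on $X$ such that, for some $b\geq1$,
\begin{equation}\label{field}
L_Z\omega=2\omega,\qquad |Z(x)|\leq bR(x).
\end{equation}
Its flow $\psi_t$ is complete and satisfies $\psi_t^*\omega=e^{2t}\omega$. The basic example is the radial field on $\R^{2n}$, with $b=1$ and any $\rho$.

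Fix $A\geq1$ and $T>0$, and put
\[
\tau:=\frac1{4Ab},\qquad R_*:=\rho e^{T/\tau}.
\]

\begin{definition}
Consider a locally finite collection of symplectic embeddings $f_i:W_i\to X$ of starshaped domains with disjoint images, together with points $a_i\in X$, called {\bf anchors}. The collection is {\bf admissible} if for all $i\neq j$, $u\in f_i(W_i)$ and $v\in f_j(W_j)$,
\[
\dist(u,a_i)\leq\rho/2,\qquad \dist(a_i,a_j)\leq A\dist(u,v).
\]
\end{definition}

For an admissible collection put
\[
R_i:=\min\{R(a_i),R_*\},\qquad t_i:=\tau\log(R_*/R_i).
\]
Thus $t_i=T$ if $\dist(o,a_i)\leq\rho$, and $t_i=0$ if $\dist(o,a_i)\geq R_*$.

\begin{lemma}\label{flow}
\

\noindent
1. For each $s\in[0,1]$ the sets $\psi_{st_i}(f_i(W_i))$ are pairwise disjoint.

\noindent
2. If $t_i>0$, then $\psi_{st_i}(f_i(W_i))\subset D(2R_*)$ for all $s\in[0,1]$.

\noindent
3. If $t_i<T$, then $\psi_{t_i}(f_i(W_i))$ is disjoint from $\psi_T(D(\rho/2))$.
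\end{lemma}

\begin{pf}{Lemma \ref{flow}}
The function $R$ is $1$-Lipschitz, so Gronwall's inequality gives $\dist(x,\psi_tx)\leq(e^{bt}-1)R(x)$ for $t\geq0$. If $0<R'\leq R''$ and $0\leq t\leq\tau\log(R''/R')$, then, since $b\tau<1$,
\[
e^{bt}-1\leq(R''/R')^{b\tau}-1\leq b\tau\,\frac{R''-R'}{R'}.
\]
For such $t$ we conclude that
\begin{equation}\label{displacement}
R(x)\leq2R'\quad\Longrightarrow\quad \dist(x,\psi_tx)\leq\frac{R''-R'}{2A}.
\end{equation}
If $t_i>0$, then $R_i=R(a_i)$, and every $u\in f_i(W_i)$ satisfies $R(u)\leq R_i+\rho/2\leq2R_i$.

Let us prove part 1. Let $u\in f_i(W_i)$ and $v\in f_j(W_j)$ with $i\neq j$. The case $t_i=t_j$ is clear, so assume $t_i>t_j$. Then
\[
R_j-R_i\leq\dist(a_i,a_j)\leq A\dist(u,v).
\]
By \eqref{displacement} with $R'=R_i$ and $R''=R_j$, the map $\psi_{s(t_i-t_j)}$ moves $u$ by at most $\dist(u,v)/2$. So it does not send $u$ to $v$, and $\psi_{st_i}u\neq\psi_{st_j}v$.

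For part 2, take $R'=R_i$ and $R''=R_*$. We get
\[
\dist(o,\psi_{st_i}u)\leq R_i+\rho/2+(R_*-R_i)/2<2R_*.
\]

For part 3, note that $\dist(o,a_i)>\rho$. Let $x\in D(\rho/2)$, and take $R'=\rho$ and $R''=R_i$. The map $\psi_{T-t_i}$ moves $x$ by at most $(\dist(o,a_i)-\rho)/2$. The distance from $x$ to $f_i(W_i)$ exceeds $\dist(o,a_i)-\rho$. Hence $\psi_{T-t_i}x\notin f_i(W_i)$.
\end{pf}

Define
\begin{equation}\label{isotopy}
f_i^s(x):=\psi_{st_i}\big(f_i(e^{-st_i}x)\big),\qquad x\in W_i,\ s\in[0,1].
\end{equation}
These maps are well defined because $W_i$ is starshaped, and they are symplectic. By Lemma \ref{flow} they form an isotopy of the whole collection. Only finitely many pieces move, and they stay in $D(2R_*)$.

\begin{proposition}[local principle]\label{local}
Let $(f_i)$ and $(f'_i)$ be admissible collections. Assume that they coincide, together with their anchors, outside a finite set $J$ of indices, and that for $i\in J$ both anchors are within distance $\rho$ of $o$. Assume also that the restrictions of the two collections to the domains $e^{-T}W_i$ are joined by an isotopy which fixes the pieces with $i\notin J$ and keeps the others in $D(\rho/2)$.

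Then $(f_i)$ and $(f'_i)$ are joined by an isotopy in which all moving pieces stay in $D(2R_*)$. The same holds for smooth families of collections whose anchors do not depend on the parameter.
\end{proposition}

\begin{pf}{Proposition \ref{local}}
Apply \eqref{isotopy} to both collections. The results coincide for $i\notin J$, and $t_i=T$ for $i\in J$. Let $h_i^s$ be the given isotopy of the restrictions. For $i\in J$ join the two results by
\[
x\mapsto\psi_T\big(h_i^s(e^{-T}x)\big),\qquad x\in W_i.
\]
By the hypothesis on $h^s$, these pieces avoid each other and all the remaining pieces with $t_j=T$. They avoid the pieces with $t_j<T$ by part 3 of Lemma \ref{flow}. They lie in $D(2R_*)$ by \eqref{displacement} with $R'=\rho$ and $R''=R_*$. All the formulas depend smoothly on parameters.
\end{pf}

\section{Finite covers -- proofs}\label{sec-covers}

Let $X$, $\Gamma$, $\lambda$ be as in property (L). The vector field defined by $\iota_Z\omega=2\lambda$ has linear growth. Its translates by $\Gamma$, which acts cocompactly, show that there is a single constant $b$ such that for every $o\in X$ and every $\rho\geq1$ some vector field satisfies \eqref{field}.

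Call a subgroup $\Gamma'\subset\Gamma$ of finite index {\bf $R$-deep} if each of its non-trivial elements moves every point of $X$ by more than $R$. Such subgroups exist for every $R$. Indeed, only finitely many non-trivial elements move a point of a fixed compact fundamental set by at most $R$, and by residual finiteness some normal subgroup of finite index avoids them all.

\subsection{Sites and fillings}

Let $f_p$, $p\in S^d$, be as in part (II) of Theorem \ref{virtual}, with $d\geq0$. Let $P$ be the closed unit ball in $\R^{d+1}$. By Lemma \ref{alex}, the family becomes null-homotopic after restriction to $e^{-T}\bW$ for a large $T$. Hence it extends to a smooth family of symplectic embeddings
\[
f_p:\vartheta(p)\bW\to M,\qquad p\in P,
\]
where $\vartheta:P\to(0,1]$ is smooth and equals $1$ on $\partial P$. (Shrink the domains along a collar of $\partial P$, and use the null-homotopy inside.) Fix $p_0\in\partial P$, and let $g_p$ be the restriction of $f_{p_0}$ to $\vartheta(p)\bW$.

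\begin{definition}
A {\bf site of type $i$} in a cover $Y$ of $M$ is a smooth family of symplectic embeddings $\sigma_p:\vartheta(p)W_i\to Y$, $p\in P$. Its {\bf anchor} is the point $\sigma_0(0)$. Two sites are {\bf disjoint} if their images are disjoint for every $p$. A {\bf system} is a set of pairwise disjoint sites.

If $Y\to M$ has finite degree $\nu$, a {\bf filling} of a system in $Y$ is an ordered choice of $\nu$ distinct sites of each type. Restricted to $\partial P$, a filling is an $S^d$-family of embeddings of $\nu$ copies of $\bW$. Two fillings, possibly of different systems, are {\bf equivalent} if these families are homotopic.
\end{definition}

Since $P$ is contractible, sites lift to covers. Let $F$ and $G$ be the systems in $X$ formed by all the lifts of the pieces of $f$ and of $g$. Each has one $\Gamma$-orbit of sites of each type. Our goal is to find a finite cover in which the fillings given by $F$ and by $G$ are equivalent.

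Let $\cS$ be any set of sites in $X$ consisting of finitely many $\Gamma$-orbits. There is $\Delta$ such that every point of a site in $\cS$ is within distance $\Delta$ of its anchor. Up to $\Gamma$, only finitely many pairs of sites have anchors within a given distance. So there is also $\gamma>0$ such that the images of any two disjoint sites of $\cS$ are at distance at least $\gamma$, for every $p$. Therefore:
\begin{equation}\label{adm}
\text{every system contained in $\cS$ is admissible, for $A=1+2\Delta/\gamma$ and any $\rho\geq2\Delta$.}
\end{equation}

\subsection{Exchanging sites}

A system is {\bf $E$-dense} if, for each $i$, every point is within distance $E$ of the anchor of one of its sites of type $i$.

\begin{proposition}\label{exchange}
Given $\cS$ as above and $E>0$, there is $R$ with the following property. Let $\Gamma'$ be $R$-deep, and let $S$ be an $E$-dense system in $X/\Gamma'$ all of whose lifts belong to $\cS$. Then all fillings of $S$ are equivalent.
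\end{proposition}

\begin{pf}{Proposition \ref{exchange}}
Join two sites of $S$ of the same type by an edge if their anchors are within distance $2E+1$. For each type the resulting graph is connected, so the transpositions along its edges generate the symmetric group. It therefore suffices to compare two fillings that differ by the transposition of two joined sites. One of these sites may be unoccupied.

Lift the first filling to a collection of sites in $X$. Choose lifts $\sigma,\sigma'$ of the two sites with anchors within distance $2E+1$, and let $o$ be the anchor of $\sigma$. Transposing $\sigma$ and $\sigma'$, and nothing else, gives a second collection in $X$. The two differ on a set $J$ of at most two indices. Call the other sites of these collections {\it passive}.

Put $E':=2E+1+\Delta$. Let $V$ exceed the speeds of all the paths $s\mapsto\varsigma_{sp}(0)$, $s\in[0,1]$, for $\varsigma\in\cS$ and $p\in P$. Put $\rho:=2(E'+2V+2)$. We will verify the hypothesis of Proposition \ref{local}. Only the passive sites that meet $D(\rho/2)$ for some $p$ are relevant. Denote their centers by $c_j(p)$. Up to the action of $\Gamma$, there are finitely many possibilities for $\sigma$, $\sigma'$, their occupation, and these passive sites. It is thus enough to find a suitable $T$ in each case and take the largest.

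The points $c_j(p)$ are distinct for each $p$. Extend the velocities of the paths $s\mapsto c_j(sp)$ to compactly supported vector fields of norm at most $V$, depending smoothly on $(s,p)$, and integrate. We obtain diffeomorphisms $h_p$ of $X$, smooth in $p\in P$, which move points by at most $V$ and satisfy $h_p(c_j(0))=c_j(p)$.

Let $\alpha(p)$ and $\alpha'(p)$ be the centers of the pieces indexed by $J$ in the two collections. Then $h_p^{-1}\alpha(p)$ and $h_p^{-1}\alpha'(p)$ are maps from $P$ to the space of configurations of $|J|$ points in $D(E'+V+1)\setminus\{c_j(0)\}$. This space is connected and $P$ is contractible, so the two maps are homotopic. Applying $h_p$, we get a homotopy from $\alpha$ to $\alpha'$ inside $D(E'+2V+1)$ that avoids the $c_j(p)$. Since $\mathrm{Sp}(2n,\R)$ is connected and $P$ is contractible, it lifts to a homotopy between the framed centers.

Now restrict to $p\in\partial P$ and apply Lemma \ref{alex}. For large $T$, the restrictions of the two collections to the domains $e^{-T}W_i$ are joined by an isotopy that fixes the passive pieces and keeps the others in $D(\rho/2)$. By \eqref{adm} and Proposition \ref{local}, the two collections are homotopic as families over $\partial P$, with all moving pieces inside $D(2R_*)$.

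The number $R_*$ depends only on $\cS$ and $E$. If $R>4R_*$, then $D(2R_*)$ embeds in $X/\Gamma'$. The homotopy then projects to an equivalence of the two fillings.
\end{pf}

\subsection{Spare sites}

\begin{lemma}\label{spare}
There is a ball $D(R_1)\subset X$ in which $F$ can be modified as follows. Finitely many sites are deformed through systems, staying inside the ball. Then one additional site of each type is inserted inside the ball, so that the result is again a system. The same is true for $G$.
\end{lemma}

\begin{pf}{Lemma \ref{spare}}
Let $\sigma\in F$ be a site of type $1$, and let $o$ be its anchor. Put $\vartheta_0:=\min\vartheta$. Choose $T$ and vectors $x_1,\ldots,x_k$ so that the sets
\[
e^{-T}W_1,\quad x_1+e^{-T}W_1,\quad\ldots,\quad x_k+e^{-T}W_k
\]
are disjoint and lie in the interior of $\vartheta_0W_1$. Deform $F$ by \eqref{isotopy}, with this $T$ and with constants given by \eqref{adm}. By Lemma \ref{flow}, all the other deformed sites avoid $\psi_T(\sigma_p(\vartheta(p)W_1))$. The deformed $\sigma$ occupies only the part of this set coming from $e^{-T}W_1$. So we may add the sites
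\[
x\mapsto\psi_T\big(\sigma_p(x_i+e^{-T}x)\big),\qquad x\in\vartheta(p)W_i,\quad i=1,\ldots,k.
\]
Everything takes place inside $D(2R_*)$.
\end{pf}

\subsection{Sweeping through a cyclic cover}

\begin{pf}{Theorem \ref{virtual}}
We first prove part (II). Take the same $R_1$ for $F$ and $G$ in Lemma \ref{spare}. Let $\cS$ consist of the $\Gamma$-translates of the sites of $F$, of $G$, and of their two modifications. It has finitely many orbits. Let $\Delta$ be the corresponding constant, and put
\[
E_1:=\diam M+2R_1,\qquad E:=3E_1+2\Delta.
\]
Let $R$ be given by Proposition \ref{exchange} for $\cS$ and $E$. Choose a subgroup $\Gamma_1$ that is $\max\{R,2R_1\}$-deep and maps onto $\Z$. This is possible because every subgroup of finite index in a group mapping onto $\Z$ also maps onto $\Z$.

Let $M_1:=X/\Gamma_1$, and let $\nu_1$ be its degree over $M$. The two balls of Lemma \ref{spare} each embed in $M_1$, so we can perform each modification once in $M_1$. We obtain two systems in $M_1$, each with $\nu_1+1$ sites of each type.

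Choose a smooth map $M_1\to\R/\Z$ inducing the surjection $\Gamma_1\to\Z$. Let $M'\to M_1$ be the associated cyclic cover of degree $N$, where $N$ will be chosen later. The map lifts to
\[
H:M'\to\R/N\Z,
\]
whose Lipschitz constant does not depend on $N$. Let $F^+$ and $G^+$ be the lifts to $M'$ of the two systems in $M_1$. They have the following properties.
\begin{itemize}
\item The filling given by $F$ in $M'$ is equivalent to a filling of $F^+$, by the deformation in Lemma \ref{spare}. The same holds for $G$ and $G^+$.
\item $F^+$ and $G^+$ are $E_1$-dense, because a deformed site moves its anchor by at most $2R_1$.
\item In each of $F^+$ and $G^+$, exactly $\nu_1+1$ anchors of each type lie over any half-open interval of length one in $\R/N\Z$.
\end{itemize}

Put $Y_{-1}:=\emptyset$ and $Y_j:=H^{-1}([0,j])$ for $0\leq j\leq N$. Let $S_j$ consist of
\begin{itemize}
\item the sites of $G^+$ whose anchors are at distance at most $E_1$ from $Y_j$;
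\item the sites of $F^+$ whose anchors are at distance more than $E_1+2\Delta$ from $Y_j$.
\end{itemize}
Anchors of sites from the two groups are more than $2\Delta$ apart, so $S_j$ is a system. Also, $S_{-1}=F^+$ and $S_N=G^+$.

The system $S_j$ is $E$-dense. Indeed, a given point $x$ is within $E_1$ of the anchor of a site of type $i$ of $F^+$. If this site is not in $S_j$, then $x$ is within $2E_1+2\Delta$ of some $y\in Y_j$. Some site of type $i$ of $G^+$ has its anchor within $E_1$ of $y$, and that site is in $S_j$. By Proposition \ref{exchange}, all fillings of $S_j$ are equivalent.

Let $c$ be an integer larger than $E_1+2\Delta$ times the Lipschitz constant of $H$. It does not depend on $N$. For $-1\leq j<N$, the intersection $S_j\cap S_{j+1}$ contains the sites of $G^+$ with anchors over $[0,j)$ and the sites of $F^+$ with anchors over $[j+1+c,N-c)$. Either interval may be empty. Hence the intersection contains at least
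\[
(\nu_1+1)(N-2c-1)
\]
sites of each type. Take $N=(\nu_1+1)(2c+1)$. Then this number equals $N\nu_1$, the degree of $M'$ over $M$. So $S_j$ and $S_{j+1}$ have a common filling.

It follows that all fillings of $F^+$ and of $G^+$ are equivalent. Therefore the lift of the family $f_p$, $p\in S^d$, is homotopic to the constant family given by the lift of $f_{p_0}$. This proves part (II).

Part (I) is the case $d=0$. Its hypothesis is automatic, since the space of framed configurations is connected. Any two numberings of the lift of $f_{p_0}$ give isotopic embeddings, since both are equivalent to fillings of $G^+$. So the numberings in part (I) can be chosen arbitrarily.
\end{pf}

\section{Small balls -- proofs}\label{sec-small}

In this section $m:=2n$. A symplectic embedding $f$ of $\bB=\bigsqcup B(r_i)$ into $M$ or $\R^m$ is {\bf $C$-controlled} if
\[
\|df\|\leq C,\qquad \dist\big(f_i(B(r_i)),f_j(B(r_j))\big)\geq(r_i+r_j)/C\quad\text{for }i\neq j.
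\]
A $(K,\delta)$-regular embedding into $M$ is $C$-controlled for some $C=C(M,K,\delta)$. Indeed, since $df$ is symplectic, $\|df\|\leq K$ implies $\|df^{-1}\|\leq K\sup|\omega|$. A path from the $i$-th piece to the $j$-th must cross the images of two disjoint shells, of thickness $\delta r_i$ and $\delta r_j$.

By compactness there are $R_0>0$ and $L\geq1$ such that every point of $M$ is the center of a Darboux chart, defined on the Euclidean ball $D(R_0)$, which is $L$-bi-Lipschitz and whose image contains the metric ball of radius $R_0/L$. We call these charts {\bf standard}.

\subsection{Rearranging points}

The following lemma takes the place of the finiteness argument in Proposition \ref{exchange}.

\begin{lemma}\label{points}
There is $\kappa>0$, depending only on $m$, with the following property. Let $Q=[-\ell,\ell]^m$ and $0<w_i\leq\ell$. Let $(c_i)$ and $(c'_i)$ be finite configurations in $\R^m$ such that $|c_i-c_j|\geq w_i+w_j$ and $|c'_i-c'_j|\geq w_i+w_j$ for $i\neq j$. Assume that $c_i=c'_i$ unless both points lie in $Q$.

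Then the configurations are joined by a piecewise-smooth path along which only points of $Q$ move, they stay in $Q$, and the $i$-th and $j$-th points are always at distance at least $\kappa(w_i+w_j)$.
\end{lemma}

\begin{pf}{Lemma \ref{points}}
Rescale so that $\ell=1$. The set $J$ of indices of the points in $Q$ is the same for both configurations. We will move these points to positions depending only on the numbers $w_i$, $i\in J$.

First multiply them by a factor $s$ decreasing from $1$ to $1/4$. Their mutual distances decrease by a factor of at most $4$. If $i\in J$ and $j\notin J$, then in the sup norm
\[
\|c_i-sc_i\|=(1-s)\|c_i\|\leq\|c_j\|-s\|c_i\|\leq\|c_j-sc_i\|,
\]
and so $\|c_i-c_j\|\leq2\|sc_i-c_j\|$. All further motion will take place in $Q/2$. There a point is at distance at least $1/2\geq(w_i+w_j)/4$ from each $c_j$ with $j\notin J$. From now on we consider only indices in $J$.

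The balls of radii $w_i$ about the original points are disjoint and lie in $2Q$. Hence $\sum w_i^m\leq C_m$ for a constant $C_m$. Fix $0<\mu\leq1/8$ such that
\[
C_m(2\mu)^m+8\mu\leq1/8.
\]
Let $b_i$ be the power of $2$ with $\mu w_i\leq b_i<2\mu w_i$. Let $N_b$ be the number of indices with $b_i=b$. For each $b$ that occurs, form a slab with base $[-1/2,1/2]^{m-1}$. It consists of $\lceil N_bb^{m-1}\rceil$ layers of cubes of side $b$, topped by one empty layer of thickness $b$. The total height of the slabs is at most
\[
\sum_b(N_bb^m+2b)\leq C_m(2\mu)^m+8\mu\leq1/8.
\]
Stack them inside $Q/2$, starting at height $3/8$, in order of decreasing $b$. Assign to each $i$ its own cube of side $b_i$ in the corresponding slab.

Move the points to the centers of their cubes one at a time, in order of increasing $b_i$. Surround the $j$-th point by the open ball of radius $b_j/2$. Between moves these balls are pairwise disjoint: those not yet moved lie in $(-3/8,3/8)^m$, and the others are inscribed in distinct cubes.

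Suppose the $i$-th point is to be moved. Let $\Omega$ be the part of $Q/2$ below the empty layer of its slab. This convex set contains the initial and final positions of the point, and all the balls with $b_j\geq b_i$. The points with $b_j<b_i$ have already been moved, and they are at distance at least $b_i$ from $\Omega$. Move the point along the straight segment, replacing each chord through another ball by an arc on the boundary of that ball. It stays in $\Omega$, and its distance from the $j$-th point is always at least
\[
(b_i+b_j)/4\geq\mu(w_i+w_j)/4.
\]
Thus $\kappa=\min\{\mu/4,\,1/(2\sqrt m)\}$ works.
\end{pf}

\subsection{Local modifications}

\begin{proposition}\label{modify}
For every $C\geq1$ there is $\eta>0$ with the following property. Let $f,f':\bB\to M$ be $C$-controlled embeddings with all $r_i\leq\eta$. Suppose that some set of diameter at most $\eta$ contains $f_i(0)$ and $f'_i(0)$ for every $i$ with $f_i\neq f'_i$. Then $f$ and $f'$ are isotopic.
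\end{proposition}

\begin{pf}{Proposition \ref{modify}}
Work in a standard chart centered at a point of that set, with the radial Liouville field. Put $C':=CL$ and $A:=1+C'^2$. Choose $T$ with $e^T>C'^2/\kappa$. Define
\[
R_*:=R_0/8,\qquad\rho:=R_*e^{-4AT},\qquad\ell:=\rho/(4\sqrt m).
\]
These numbers depend only on $C$ and $M$.

Consider the pieces whose centers lie in $D(R_0/2)$. If $\eta$ is small enough, then:
\begin{itemize}
\item these pieces lie in the chart, and all other pieces avoid $D(2R_*)$;
\item the centers of the pieces on which $f$ and $f'$ differ lie in $Q=[-\ell,\ell]^m$;
\item $\eta\leq\ell$ and $C'\eta<\rho/4$.
\end{itemize}
In the chart both collections are $C'$-controlled. Take the centers $c_i$ as anchors. For points $u,v$ of the $i$-th and $j$-th pieces,
\[
|c_i-c_j|\leq|u-v|+C'(r_i+r_j)\leq A|u-v|.
\]
So both collections are admissible. Let $J$ be the set of indices with centers in $Q$. We construct the isotopy of restrictions required in Proposition \ref{local}.

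Put $w_i:=r_i/C'$. The restriction of a piece to $B(e^{-T}r_i)$ stays within distance $C'e^{-T}r_i<\kappa w_i$ of its center. For $i\in J$, first make the piece affine by the isotopy $c_i+(f_i(sx)-c_i)/s$. Then deform its linear part to the identity through symplectic matrices of norm at most $C'$, using the polar decomposition. Throughout, the image stays within distance $\kappa w_i$ of $c_i$. Do the same for $f'$, and join the two results by translating the balls along the path of Lemma \ref{points}.

The pieces remain disjoint, and those indexed by $J$ remain in $D(\rho/2)$. Proposition \ref{local} now gives an isotopy from $f$ to $f'$ in which all moving pieces stay in $D(2R_*)$.
\end{pf}

\subsection{Standard packings of open sets}

Let $U\subset\R^m$ be open. A symplectic embedding into $U$ is of {\bf K\"ahler type relative to the boundary} if it is holomorphic for an $\omega_0$-compatible complex structure of the form $\phi^*J_0$, where $\phi$ is the end of a compactly supported isotopy of $U$.

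\begin{lemma}\label{box}
For every $\beta\in(0,1)$ there is $C_\beta$ with the following property. For each non-empty bounded open set $U\subset\R^m$ there are $\varepsilon_U>0$ and a compact set $U'\subset U$ such that every $\bB$ with
\[
\max r_i\leq\varepsilon_U,\qquad\Vol\bB\leq(1-\beta)\Vol U
\]
has a $C_\beta$-controlled embedding into $U'$. This embedding is of K\"ahler type relative to the boundary of $U$.
\end{lemma}

\begin{pf}{Lemma \ref{box}}
Fix $\beta'>0$ with $(1-\beta')^2>1-\beta$.

We first embed finitely many equal balls into $(0,1)^m$, with total volume at least $1-\beta'$, so that the embedding is of K\"ahler type relative to the boundary. Apply Theorem \ref{evthm} to a ball of nearly full volume. On $\C^n$ the lift of $\omega'$ has the form $\omega_0+dd^cu$ with $u$ periodic. Let $\chi:(0,1)^m\to[0,1]$ have compact support and equal $1$ on a subcube of volume close to $1$. Put $\chi_t(z):=\chi(z/t)$. Then
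\[
\omega_0+dd^c(\chi_tu)=(1-\chi_t)\omega_0+\chi_t\omega'+O(1/t),
\]
so this form is K\"ahler for large $t$. The lifts of the ball that lie in the interior of $\{\chi_t=1\}$ are holomorphic and symplectic for it, and they fill nearly all of $(0,t)^m$. Moser's method gives a compactly supported isotopy taking this form to $\omega_0$. Rescaling gives the desired embedding.

Say it consists of $N$ balls of radius $a$. Choose $C_\beta$ so that it is $C_\beta$-controlled and its image is at distance at least $a/C_\beta$ from the boundary of the cube. A rescaled copy in a cube of side $y$ can be restricted to any $N$ or fewer balls of radii at most $ay$. If such cubes have disjoint interiors, the union of these embeddings is again $C_\beta$-controlled.

Now order the $r_i$ decreasingly and split them into consecutive groups of $N$, the last group possibly being smaller. Give the $j$-th group a cube of side $y_j$, where $ay_j$ is the largest radius in the group. For $j\geq2$, the balls of the previous group have total volume at least $N\Vol B(ay_j)\geq(1-\beta')y_j^m$. Therefore
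\[
\sum y_j^m\leq y_1^m+\frac{1-\beta}{1-\beta'}\Vol U.
\]

Let $U'\subset U$ be a finite union of disjoint closed cubes, of sides $z_l$, with $\Vol U'\geq(1-\beta')\Vol U$. By the theorem of Meir and Moser \cite{MM}, any cubes of sides at most $y<z$ and total volume at most $(z-y)^m$ can be placed in a cube of side $z$ with disjoint interiors. Filling the cubes of $U'$ in turn, we can thus accommodate any total volume up to
\[
\sum_l\big((z_l-y_1)^m-y_1^m\big).
\]
This exceeds $\sum y_j^m$ once $y_1$ is small enough, that is, for a sufficiently small $\varepsilon_U$.
\end{pf}

\subsection{Moving balls between simplices}

\begin{pf}{part A of Theorem \ref{stability}}
Define $\beta$ by $1-3\beta=(1+\delta)^{-m}$. Choose $C\geq LC_\beta$ so that all $(K,\delta)$-regular embeddings are $C$-controlled. Let $\eta$ be given by Proposition \ref{modify} for this $C$.

Triangulate $M$ smoothly, so that every simplex has diameter at most $\eta/2$ and lies in a standard chart. Let $U_1,\ldots,U_q$ be the open simplices of top dimension. Choose a partition of $M$ into sets $\Sigma_a$ with $U_a\subset\Sigma_a\subset\overline{U}_a$. In what follows $\varepsilon\leq\eta$ is taken small in terms of these data.

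An {\it assignment} is a map $\alpha:\{1,\ldots,k\}\to\{1,\ldots,q\}$. Its {\it load} at $a$ is the total volume of the balls with $\alpha(i)=a$. Call $\alpha$ {\it feasible} if, for every $a$, this load is at most $(1-\beta)\Vol U_a$.

Apply Lemma \ref{box} in the charts. For each $a$, and each set of balls with total volume at most $(1-\beta)\Vol U_a$, fix a $C$-controlled embedding of these balls into the compact set $U'_a\subset U_a$. A feasible assignment $\alpha$ then determines an embedding $e_\alpha:\bB\to M$. Each $U'_a$ is at positive distance from $M\setminus U_a$, so $e_\alpha$ is $C$-controlled for small $\varepsilon$.

\smallskip\noindent
{\it Step 1.} Let $f$ be $(K,\delta)$-regular, and define $\alpha$ by the condition $f_i(0)\in\Sigma_{\alpha(i)}$. The enlarged balls $B((1+\delta)r_i)$ with $\alpha(i)=a$ embed disjointly in the $K(1+\delta)\varepsilon$-neighborhood of $U_a$. So, for small $\varepsilon$,
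\begin{equation}\label{load}
\text{the load of $\alpha$ at $a$ is at most }u_a:=(1-2\beta)\Vol U_a.
\end{equation}
For $a=1,\ldots,q$ in turn, replace the pieces of $f$ with $\alpha(i)=a$ by those of $e_\alpha$. For small $\varepsilon$, a piece of $f$ with center outside $U_a$ is at distance at least $2\varepsilon$ from $U'_a$. Hence all the intermediate maps are $C$-controlled embeddings. By Proposition \ref{modify}, $f$ is isotopic to $e_\alpha$.

\smallskip\noindent
{\it Step 2.} Suppose two feasible assignments differ by moving one ball between two simplices whose closures meet. The two embeddings differ only inside these simplices, so they are isotopic by Proposition \ref{modify}. It remains to join any two assignments $\alpha,\alpha'$ satisfying \eqref{load} by such moves, through feasible assignments.

Let $v$ be the largest volume of a ball. We may assume that $(q+2)v\leq\beta\min_a\Vol U_a$. Define the {\it excess} at $a$ as the positive part of the load minus $u_a$. Starting from $\alpha$, we repeatedly choose a misplaced ball, meaning a ball $i$ that is not at $\alpha'(i)$, and carry it there along a chain of adjacent simplices. If some excess is positive, we choose the ball from a simplex with the largest excess. That simplex does contain a misplaced ball, since $\alpha'$ satisfies \eqref{load}.

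If the largest excess is at least $v$, such a transfer does not increase the total excess. Otherwise the total excess is less than $qv$ before the transfer, and less than $(q+1)v$ after it. So between transfers the total excess never exceeds $(q+1)v$. A ball in transit adds at most $v$ to a load. Thus all the intermediate assignments are feasible. After at most $k$ transfers we reach $\alpha'$.
\end{pf}

\subsection{Existence and the K\"ahler case}\label{sec-kahler}

\begin{lemma}\label{charts}
For every $\beta>0$ there is a symplectic embedding into $M$ of a finite disjoint union of closed balls of total volume at least $(1-\beta)\Vol M$. If $I$ is a complex structure compatible with $\omega$, the embedding can be chosen to be of $[I]$-K\"ahler type.
\end{lemma}

\begin{pf}{Lemma \ref{charts}}
The first claim follows from the Darboux theorem and the Vitali covering theorem.

For the second, choose holomorphic coordinates near any given point in which $\omega=\omega_0+dd^c\varphi$, with $\varphi=O(|z|^3)$. Let $\chi$ be supported in the interior of $B(1)$ and equal to $1$ near $B(1-\beta')$, where $\beta'$ is small. For small $t$ the form
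\[
\omega-dd^c\big(\chi(z/t)\varphi\big)
\]
is K\"ahler. It equals $\omega_0$ near $B((1-\beta')t)$ and $\omega$ outside $B(t)$. As $t\to0$ the coordinate balls $B(t)$ become round, and the ratio of their volumes for $\omega$ and $\omega_0$ tends to $1$. By the Vitali theorem, finitely many disjoint balls of this kind cover nearly all the volume of $M$.

Modify $\omega$ in each of them. We get a cohomologous K\"ahler form, together with holomorphic symplectic balls of nearly full total volume. Moser's method takes this form back to $\omega$.
\end{pf}

\begin{pf}{part B of Theorem \ref{stability} and of Theorem \ref{kahler}}
Choose $\beta>0$ with $(1-\beta)^2\geq\big((1+\delta)/(1+2\delta)\big)^m$. Place the balls of Lemma \ref{charts} disjointly in $\R^m$. Let $U$ be the union of their interiors, and let $\iota:\overline U\to M$ be the embedding. The volume assumption of part B gives
\[
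\Vol((1+\delta)\bB)\leq(1-\beta)^2\Vol M\leq(1-\beta)\Vol U.
\]
For small radii, Lemma \ref{box} embeds $(1+\delta)\bB$ in $U$. Composing with $\iota$, we obtain a $(K,\delta)$-regular embedding of $\bB$, where $K=C_\beta\sup\|d\iota\|$. This proves part B.

In the K\"ahler case take $\iota$ holomorphic for a compatible complex structure isotopic to $I$. The modification of the complex structure in Lemma \ref{box} is compactly supported in $U$, so it extends to $M$. Hence the embedding just constructed is of $[I]$-K\"ahler type.

Finally, let $f$ be $(K,\delta)$-regular, with small radii. Then $\Vol((1+\delta)\bB)\leq\Vol M$. The construction above, with $\delta/2$ in place of $\delta$, gives an $[I]$-K\"ahler-type embedding $g$ that is $(K',\delta/2)$-regular, with $K'$ independent of $\bB$. Both $f$ and $g$ are $(\max\{K,K'\},\delta/2)$-regular. By part A of Theorem \ref{stability} they differ by a Hamiltonian diffeomorphism, so $f$ is of $[I]$-K\"ahler type.
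\end{pf}

\end{document}
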